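\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\AT}{\mathrm{AT}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\VV}{\mathsf{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Approximate transitivity and horocycle flows]{On approximate transitivity of horocycle flows and the hierarchy of Giordano and Handelman}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that horocycle flows are not approximately transitive. Hence a horocycle flow is neither the flow of weights of an ITPFI factor nor the associated flow of a product odometer. In fact the weaker property $\AT(n)$ fails for every $n$. This holds for every nontrivial ergodic flow which extends to a probability preserving action of the $ax+b$ group, and for smooth time changes of horocycle flows of compact hyperbolic surfaces. We also construct, for each $n\geq2$, an ergodic transformation which is $\AT(n)$ and not $\AT(n-1)$.
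\end{abstract}

\maketitle

\section{Introduction}

Let $(T_t)$ be a flow on a measure space $(X,m)$. It is \textit{approximately transitive} (AT) if any finitely many probability densities can be approximated in $L^1$ by convex combinations of the translates of one density. Connes and Woods \cite{CW} proved that this property of the flow of weights singles out the ITPFI factors among the injective factors of type ${\rm III}_0$, and that an AT probability preserving transformation has zero entropy. The horocycle flow is the classical flow which has zero entropy but the spectrum of a Bernoulli flow \cite{Pa}. To our knowledge it has remained open whether it is AT. We prove that it is not, even if one allows $n$ densities in place of one. This weaker property is the property $\AT(n)$ of Giordano and Handelman \cite{GH}.

The horocycle flow is a test case for the question of how far AT restricts the spectral multiplicity, see \cite{Go,Da}. Hawkins and Robinson \cite{HR} showed that the spectrum is simple if the approximation takes place in $L^2$, but an approximation in $L^1$ gives no control of $L^2$ norms. Dooley and Quas \cite{DQ} found a combinatorial necessary condition for AT, and with it transformations of zero entropy which are not AT. El Abdalaoui and Lema\'nczyk \cite{AL} derived a spectral criterion which excludes the Rudin--Shapiro system, some Heisenberg nilrotations and some Gaussian systems. Giordano and Handelman \cite{GH} gave an $\AT(2)$ transformation which is not AT, and Munteanu \cite{Mu} gave a transformation of zero entropy which is not $\AT(n)$ for any $n$.

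Our obstruction is that, for an $\AT(n)$ action, a continuous spectral density matrix of bounded functions has rank at most $n$. As in \cite{DQ,AL}, the point is to play the number of translates in an approximation against a second moment estimate. We truncate both the densities and the coefficients of the approximation, and then apply Bessel's inequality to several functions at once. No symmetry of the system is needed and no constant is lost. For the horocycle flow, the geodesic flow then supplies continuous density matrices of arbitrarily large rank. The proof uses both boundedness and continuity, and we do not claim a bound on the spectral multiplicity of a general AT action.

In Section \ref{sec:ex} we apply the same obstruction to time changes. We also show there that the properties $\AT(n)$ are all different. The transformation which separates $\AT(n)$ from $\AT(n-1)$ preserves a probability measure when $n$ is not squarefree, and an infinite measure in the remaining cases.

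\section{Preliminaries}

\subsection{Approximate transitivity}

Let $G$ be a second countable locally compact abelian group, with Haar measure $dt$ and dual group $\hat G$. The Haar measure of $V\subset G$ is written $|V|$, and the Haar measure $d\chi$ on $\hat G$ is normalized so that Plancherel's formula holds. An \textit{action} is a measure preserving Borel action $(T_t)_{t\in G}$ on a standard $\sigma$-finite space $(X,m)$. Except in Section \ref{sec:inf}, $m$ is a probability measure. For a finite measure $\lambda$ on $G$ we put
\[
\lambda*f=\int_G f\circ T_{-t}\,d\lambda(t),
\]
and we identify $a\in L^1(G)$ with $a(t)\,dt$.

\begin{defn*}
An action is $\AT(n)$ if for every $\epsilon>0$ and all nonnegative $f_1,\dots,f_k\in L^1(m)$ there are probability densities $g_1,\dots,g_n$ and finitely supported nonnegative measures $\lambda_{ij}$ on $G$ such that
\begin{equation}\label{eq:AT}
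\sum_{i=1}^k\Big\|f_i-\sum_{j=1}^n\lambda_{ij}*g_j\Big\|_1<\epsilon .
\end{equation}
It is AT if it is $\AT(1)$.
\end{defn*}

Since $G$ acts continuously on $L^1(m)$, one gets the same notion with nonnegative $\lambda_{ij}\in L^1(G)$. If the action of a subgroup is $\AT(n)$, then so is the action of $G$.

The \textit{associated flow} of a nonsingular transformation is the action of $\RR$ on the ergodic components of its Maharam extension. By Krieger's theorem \cite{Kr}, every free ergodic probability preserving flow is the associated flow of an ergodic transformation of type ${\rm III}_0$, and the flow of weights of the corresponding injective factor.

\begin{fact}[\cite{CW}, see also \cite{Haw,Ham}]\label{fact:CW}
An injective factor of type ${\rm III}_0$ is an infinite tensor product of finite type ${\rm I}$ factors (ITPFI) if and only if its flow of weights is AT. An ergodic transformation of type ${\rm III}_0$ is orbit equivalent to a product odometer if and only if its associated flow is AT.
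\end{fact}

\subsection{Spectral density matrices}

The spectral measure of $\varphi=(\varphi_1,\dots,\varphi_d)\in L^2(X;\CC^d)$ is the matrix of measures $\sigma_\varphi=(\sigma_{\varphi_k,\varphi_l})$ on $\hat G$ given by
\[
\langle\varphi_k\circ T_t,\varphi_l\rangle=\int_{\hat G}\chi(t)\,d\sigma_{\varphi_k,\varphi_l}(\chi).
\]
For a matrix $Q$ and $a\in L^1(G)$ we have $\sigma_{Q\varphi}=Q\sigma_\varphi Q^*$ and $\sigma_{a*\varphi}=|\hat a|^2\sigma_\varphi$. Both operations preserve boundedness of $\varphi$. We say that $\varphi$ has \textit{density} $D$ on an open set $O$ if $\sigma_\varphi=D(\chi)\,d\chi$ on $O$.

Suppose that $\varphi$ has density $D\leq\beta I$ on $\hat G$. By Plancherel's formula, $\|\sum_k b_k*\varphi_k\|_2^2\leq\beta\sum_k\|b_k\|_2^2$ for $b_k\in C_c(G)$. The dual form of this estimate is Bessel's inequality
\begin{equation}\label{eq:Bessel}
\int_G\Big|\int_X(\varphi\circ T_t)\,\xi\,dm\Big|^2dt\leq\beta\|\xi\|_2^2,\qquad\xi\in L^2(m),
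\end{equation}
where $|\cdot|$ is the Euclidean norm of $\CC^d$.

\subsection{Separated sets}

An action is \textit{free} if almost every point has trivial stabilizer. For $F\subset G$, a set $A\subset X$ is \textit{$F$-separated} if $T_sA\cap A=\emptyset$ for all $s\in F$. Subsets and translates of an $F$-separated set are $F$-separated. The following standard lemma is proved in the Appendix.

\begin{lem}\label{lem:sep}
If the action is free and $F\subset G\setminus\{0\}$ is compact, then $X$ is, modulo a null set, a countable disjoint union of $F$-separated Borel sets.
\end{lem}

\section{Renormalizable flows}

A probability preserving flow $(T_t)_{t\in\RR}$ is \textit{renormalizable} if there is a measure preserving flow $(R_s)_{s\in\RR}$ on the same space with
\begin{equation}\label{eq:ren}
R_s\circ T_t=T_{e^{-s}t}\circ R_s,\qquad s,t\in\RR .
\end{equation}

\subsection{Statement of the main theorems and the case of the horocycle flow}

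\begin{thm}\label{thm:main}
An ergodic renormalizable flow on a probability space which is not a single atom is not $\AT(n)$ for any $n$.
\end{thm}

\begin{cor}\label{cor:horo}
Let $\Gamma$ be a lattice in ${\rm SL}_2(\RR)$. The horocycle flow on $\Gamma\backslash{\rm SL}_2(\RR)$ is not $\AT(n)$ for any $n$, and neither is any of its time $t$ maps. It is not the flow of weights of an ITPFI factor, nor the associated flow of a product odometer.
\end{cor}

\begin{proof}
The horocycle flow and the geodesic flow are
\[
T_tx=x\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
R_sx=x\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix}.
\]
They satisfy \eqref{eq:ren}, and $(T_t)$ is ergodic. Apply Theorem \ref{thm:main} and Fact \ref{fact:CW}.
\end{proof}

\begin{rem*}
The same proof applies to the horocycle subgroup in any nontrivial ergodic probability preserving action of ${\rm SL}_2(\RR)$, since this subgroup is ergodic by the Mautner phenomenon. This includes the horocycle flows on moduli spaces of translation surfaces. By the Jacobson--Morozov theorem, Theorem \ref{thm:main} also covers ergodic unipotent flows on quotients of semisimple Lie groups by lattices.
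\end{rem*}

Theorem \ref{thm:main} will be deduced from the following obstruction.

\begin{thm}\label{thm:rank}
Let $(T_t)_{t\in G}$ be a free probability preserving $\AT(n)$ action. If a bounded function $\varphi:X\to\CC^d$ has a continuous density $D$ on an open set $O\subset\hat G$, then $D(\chi)$ has rank at most $n$ for every $\chi\in O$.
\end{thm}

\subsection{The proof of Theorem \ref{thm:rank}}

\begin{lem}\label{lem:trace}
Let the action be free and $\AT(n)$. If $\varphi:X\to\CC^d$ is bounded and has density $D\leq\beta I$ on $\hat G$, then $\tr D\leq n\beta$ almost everywhere.
\end{lem}

\begin{proof}
Fix $a\in C_c(G)$ and put $\psi=a*\varphi$. We will prove that
\begin{equation}\label{eq:goal}
\|\psi\|_2^2\leq n\beta\|a\|_2^2 .
\end{equation}
This says that $\int|\hat a|^2\tr D\,d\chi\leq n\beta\int|\hat a|^2d\chi$. The functions $\hat a$ are dense in $L^2(\hat G)$ and $\tr D$ is bounded, so the lemma will follow.

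Let $M=\sup|\psi|$, $C=\supp a-\supp a$ and $0<\eta<1$. The constants in $O(\eta)$ below depend only on $M$ and $n$. Since $\varphi$ is bounded, there is a compact symmetric neighbourhood $V$ of $0$ such that
\begin{equation}\label{eq:V}
\sup_X|\psi\circ T_v-\psi|\leq\eta,\qquad v\in V.
\end{equation}
Choose a relatively compact open neighbourhood $W$ of $0$ with $|V+W|\leq(1+\eta)|V|$, and let $F=C\setminus W$.

By Lemma \ref{lem:sep} there are disjoint $F$-separated sets $A_1,\dots,A_k$ of positive measure, with total measure at least $1-\eta$, on each of which $\psi$ oscillates by at most $\eta$. If $z_i$ is the mean of $\psi$ on $A_i$, then
\[
\sum_i|z_i|^2m(A_i)\geq\|\psi\|_2^2-O(\eta).
\]
Apply \eqref{eq:AT} to $f_i=1_{A_i}$ with $\epsilon=\eta^3$, and set
\[
\lambda_j=\sum_i\lambda_{ij},\qquad p_j=\lambda_j(G),\qquad d\nu_j=g_j\,dm,\qquad H=\sum_j\lambda_j*g_j .
\]
We discard the indices $j$ with $p_j=0$. Then
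\begin{equation}\label{eq:H}
\int(H-1)_+\,dm\leq\eta^3,\qquad\sum_jp_j\leq2 .
\end{equation}
Let $u_j(s)=\lambda_j(s+V)/|V|$. This is the density of the convolution of $\lambda_j$ with the uniform distribution on $V$.

\smallskip
\textit{Step 1: a lower bound.} Put $c_j(t)=\int\psi\circ T_t\,d\nu_j$. We integrate the inequality $|c_j|^2\geq2\,{\rm Re}\langle c_j,z_i\rangle-|z_i|^2$ against $\lambda_{ij}$ and use \eqref{eq:AT}:
\begin{align*}
\sum_j\int|c_j|^2d\lambda_j&\geq\sum_i\int\big(2\,{\rm Re}\langle\psi,z_i\rangle-|z_i|^2\big)\sum_j\lambda_{ij}*g_j\,dm\\
&\geq\sum_i|z_i|^2m(A_i)-3M^2\eta^3 .
\end{align*}
By \eqref{eq:V}, $|c_j(t+v)-c_j(t)|\leq\eta$ for $v\in V$. Hence
\begin{equation}\label{eq:lower}
\sum_j\int_G|c_j|^2u_j\,ds\geq\|\psi\|_2^2-O(\eta).
\end{equation}

\smallskip
\textit{Step 2: each $\nu_j$ is concentrated on a separated set.} The part of the error \eqref{eq:AT} which lies outside the sets $A_i$ gives
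\[
\sum_i\int\nu_j(X\setminus T_{-t}A_i)\,d\lambda_{ij}(t)=\sum_i\int_{X\setminus A_i}\lambda_{ij}*g_j\,dm\leq\eta^3 .
\]
Therefore one of the $F$-separated sets $T_{-t}A_i$, call it $Y_j$, satisfies
\begin{equation}\label{eq:Y}
p_j\,\nu_j(X\setminus Y_j)\leq\eta^3 .
\end{equation}

\smallskip
\textit{Step 3: truncation.} Define
\[
\gamma_j(y)=\int_Wg_j(T_wy)\,dw,\qquad\bar H(x)=\frac1{|V+W|}\int_{V+W}H(T_rx)\,dr .
\]
If $t\in s+V$, then $\int_{V+W}g_j(T_{s+r-t}y)\,dr\geq\gamma_j(y)$. Integrating this with respect to $\lambda_j$ over $s+V$ we obtain
\begin{equation}\label{eq:prod}
u_j(s)\,\gamma_j(y)\leq(1+\eta)\,\bar H(T_sy).
\end{equation}
Let $Z=\{\bar H>1+\eta\}$. By \eqref{eq:H} and convexity $\int(\bar H-1)_+dm\leq\eta^3$, so $m(Z)\leq\eta^2$. By \eqref{eq:H} again,
\[
\int_G\nu_j(T_{-s}Z)\,u_j(s)\,ds\leq\frac1{|V|}\int_V\int_{T_{-v}Z}H\,dm\,dv\leq m(Z)+\eta^3\leq2\eta^2 .
\]
Together with \eqref{eq:prod} this shows that
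\begin{equation}\label{eq:bad}
(u_j\,ds\otimes\nu_j)\big\{(s,y):u_j(s)\gamma_j(y)>(1+\eta)^2\big\}\leq2\eta^2 .
\end{equation}
Let $K_j$ be the least $K\geq0$ with $\nu_j(\gamma_j>K)\leq\eta$. Then $\nu_j(\gamma_j\geq K_j)\geq\eta$. Put
\[
\Lambda_j=\{s:K_ju_j(s)\leq(1+\eta)^2\}.
\]
The rectangle $(G\setminus\Lambda_j)\times\{\gamma_j\geq K_j\}$ lies in the set in \eqref{eq:bad}. Thus $\int_{G\setminus\Lambda_j}u_j\,ds\leq2\eta$.

Now set
\[
g_j'=g_j\,1_{Y_j\cap\{\gamma_j\leq K_j\}},\qquad c_j'(t)=\int(\psi\circ T_t)\,g_j'\,dm .
\]
We have $|c_j|,|c_j'|\leq M$, and $p_j\sup|c_j-c_j'|\leq M(\eta^3+p_j\eta)$ by \eqref{eq:Y}. So \eqref{eq:lower} yields
\begin{equation}\label{eq:lower2}
\sum_j\int_{\Lambda_j}|c_j'|^2u_j\,ds\geq\|\psi\|_2^2-O(\eta).
\end{equation}

\smallskip
\textit{Step 4: an upper bound.} By Fubini's theorem,
\[
c_j'(t)=\int(\varphi\circ T_t)\,\xi_j\,dm,\qquad\text{where }\ \xi_j=\int_Ga(s)\,g_j'\circ T_s\,ds .
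\]
The function $r\mapsto\int|a(s)a(s+r)|\,ds$ is at most $\|a\|_2^2$ and vanishes outside $C$. Since $Y_j$ is $F$-separated, $g_j'\cdot g_j'\circ T_r=0$ for $r\in C\setminus W$. Consequently
\[
\|\xi_j\|_2^2\leq\|a\|_2^2\int_C\int_Xg_j'\cdot g_j'\circ T_r\,dm\,dr\leq\|a\|_2^2\int g_j'\gamma_j\,dm\leq K_j\|a\|_2^2 .
\]
By \eqref{eq:Bessel}, $\int_G|c_j'|^2ds\leq\beta K_j\|a\|_2^2$. The definition of $\Lambda_j$ now gives
\[
\int_{\Lambda_j}|c_j'|^2u_j\,ds\leq(1+\eta)^2\beta\|a\|_2^2 ,
\]
where the left hand side is zero if $K_j=0$. We sum over the at most $n$ indices $j$, compare with \eqref{eq:lower2} and let $\eta\to0$. This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Suppose that $D(\chi_0)$ has rank $r\geq1$, and choose an $r\times d$ matrix $Q$ with $QD(\chi_0)Q^*=I$. Given $\delta>0$, we have
\[
(1-\delta)I\leq QDQ^*\leq(1+\delta)I
\]
on a neighbourhood $O'\subset O$ of $\chi_0$. Take $b\in L^1(G)$ such that $0\leq\hat b\leq1$, $\hat b=1$ near $\chi_0$ and $\hat b=0$ outside $O'$. The bounded function $b*Q\varphi$ has density $|\hat b|^2QDQ^*\leq(1+\delta)I$ on $\hat G$, and near $\chi_0$ the trace of this density is at least $r(1-\delta)$. Lemma \ref{lem:trace} gives $r(1-\delta)\leq n(1+\delta)$. Hence $r\leq n$.
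\end{proof}

\subsection{The proof of Theorem \ref{thm:main}}

Let $(T_t)$ and $(R_s)$ satisfy \eqref{eq:ren}. Write $U_tf=f\circ T_t$ and $P_sf=f\circ R_s$, and identify $\omega\in\RR$ with the character $t\mapsto e^{it\omega}$. Since $U_tP_s=P_sU_{e^{-s}t}$, we have for bounded Borel functions $\theta$
\begin{equation}\label{eq:dil}
\int\theta(\omega)\,d\sigma_{P_sf,P_sh}(\omega)=\int\theta(e^{-s}\omega)\,d\sigma_{f,h}(\omega).
\end{equation}

Let $\partial$ be the generator of $(P_s)$ in $L^2(m)$, and let $\DD$ consist of the bounded functions $f$ in its domain for which $\partial f$ is bounded. It contains $\int b(s)P_sf\,ds$ for all $f\in L^\infty$ and $b\in C_c^\infty(\RR)$, so it is dense in $L^2$. It is invariant under $P_s$ and under complex conjugation. The identity
\[
P_s(fh)-fh=(P_sf)(P_sh-h)+h(P_sf-f)
\]
shows that $\DD$ is an algebra on which $\partial$ obeys the Leibniz rule.

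It is classical that \eqref{eq:dil} forces absolute continuity away from $0$, see \cite{KT}. We need a quantitative form of this.

\begin{lem}\label{lem:BV}
For $f,h\in\DD$, the measure $\sigma_{f,h}$ has a continuous density $D_{f,h}$ with respect to $d\omega$ on $(0,\infty)$. The total variation of $\omega D_{f,h}(\omega)$ there is at most $\|\partial f\|_2\|h\|_2+\|f\|_2\|\partial h\|_2$.
\end{lem}

\begin{proof}
Let $\tau=\sigma_{\partial f,h}+\sigma_{f,\partial h}$. Its norm is at most the bound in the statement. Differentiating \eqref{eq:dil} at $s=0$ gives
\[
\int\theta\,d\tau=-\int\omega\,\theta'(\omega)\,d\sigma_{f,h}(\omega),\qquad\theta\in C_c^\infty(0,\infty).
\]
Thus $\tau$ is the distributional derivative of $\omega\sigma_{f,h}$ on $(0,\infty)$. It follows that $\omega\sigma_{f,h}$ has a density there, of total variation at most $\|\tau\|$.

Since $\DD$ is dense and spectral measures depend continuously, in variation norm, on the functions, all spectral measures are absolutely continuous on $(0,\infty)$. In particular $\tau$ has no atoms there, and the density is continuous.
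\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By ergodicity, the spectral measure of a function of mean zero has no atom at $0$. Therefore the functions whose spectral measure has compact support in $\RR\setminus\{0\}$ are dense among the functions of mean zero. For two such functions \eqref{eq:dil} gives $\langle P_sf,h\rangle=0$ when $s$ is large. So $(R_s)$ is mixing.

Fix a real $f\in\DD$, $f\neq0$, of mean zero. Its spectral measure is symmetric, so $D_{f,f}>0$ on some compact interval $J\subset(0,\infty)$ of positive length. In particular $L^2(m)$ is infinite dimensional and $U_t\neq I$ for $t\neq0$. The stabilizer of a point is almost everywhere constant by ergodicity, hence the flow is free.

Given $d$, choose orthonormal $h_1,\dots,h_d\in\DD$, and define $\varphi^s:X\to\CC^d$ by
\[
\varphi_k^s=f\cdot P_sh_k\in\DD .
\]
For every $t$, the strong continuity of $(U_t)$ and the mixing of $(R_s)$ give
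\[
\langle U_t\varphi_k^s,\varphi_l^s\rangle=\int(U_tf)\,f\cdot P_s\big(U_{e^{-s}t}h_k\cdot\overline{h_l}\big)\,dm\xrightarrow[s\to\infty]{}\langle U_tf,f\rangle\,\delta_{kl}.
\]
The convergence is bounded. Hence $\sigma_{\varphi^s}\to\sigma_{f,f}I$ in the sense of distributions.

The norms of $\varphi_k^s$ and of $\partial\varphi_k^s=\partial f\cdot P_sh_k+f\cdot P_s\partial h_k$ are bounded independently of $s$. By Lemma \ref{lem:BV}, $\varphi^s$ has a continuous density $D^s$ on $(0,\infty)$, whose entries have uniformly bounded variation on $J$. They also have uniformly bounded $L^1$ norms, so they are uniformly bounded on $J$. By Helly's theorem, $D^s$ converges pointwise on $J$ along a sequence $s\to\infty$. By the previous paragraph the limit equals $D_{f,f}I$ almost everywhere on $J$.

Thus $D^s(\omega)$ is invertible for some $s$ and some $\omega\in J$. If the flow were $\AT(n)$, Theorem \ref{thm:rank} would give $d\leq n$. But $d$ is arbitrary.
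\end{proof}

\subsection{Actions with a finite symmetry}

A symmetry improves the constant in Lemma \ref{lem:trace}. Symmetries of order two play a similar role in \cite{DQ,AL}.

\begin{lem}\label{lem:sym}
In the setting of Lemma \ref{lem:trace}, let $S$ be a measure preserving map such that $(t,l)\mapsto T_tS^l$ is a free action of $G\times\ZZ/q\ZZ$. If $\varphi\circ S=\zeta\varphi$ with $|\zeta|=1$, then $\tr D\leq n\beta/q$ almost everywhere.
\end{lem}

\begin{proof}
In the proof of Lemma \ref{lem:trace}, choose the sets $A_i$ separated for the larger action and the compact set $(C\times\ZZ/q\ZZ)\setminus(W\times\{0\})$. Then $g_j'\cdot g_j'\circ T_rS^l=0$ for $r\in C$ and $0<l<q$. Hence the functions $\xi_j\circ S^l$, $0\leq l<q$, are orthogonal. In Step 4 we may replace $\xi_j$ by $q^{-1}\sum_l\zeta^l\xi_j\circ S^l$ without changing $c_j'$, and this divides $\|\xi_j\|_2^2$ by $q$.
\end{proof}

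\section{Examples}\label{sec:ex}

We first treat time changes, for which the relation \eqref{eq:ren} is no longer available. The other two examples show that the hierarchy $\AT(n)$ is strict.

\subsection{Smooth time changes}

Let $X$ be the unit tangent bundle of a compact hyperbolic surface, with normalized volume $m$. Let $\mathsf U$ and $\partial$ be the vector fields of the horocycle flow and the geodesic flow, so that $[\partial,\mathsf U]=\mathsf U$. Given a positive $\alpha\in C^\infty(X)$ with $\int\alpha\,dm=1$, let $(\Phi_t)$ be the flow of $\VV=\mathsf U/\alpha$. It is free and preserves $d\mu=\alpha\,dm$.

\begin{prop}\label{prop:tc}
The flow $(\Phi_t)$ is not $\AT(n)$ for any $n$.
\end{prop}

We use two known results. The first, due to Fayad, Forni and Kanigowski \cite{FFK}, is that $(\Phi_t)$ has Lebesgue spectrum of countably infinite multiplicity on the functions of mean zero. The second is that there is $0<\delta<1$ such that, for each smooth $f$ and uniformly on $X$,
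\begin{equation}\label{eq:equi}
\int_0^tf\circ\Phi_s\,ds=t\int f\,d\mu+O(t^{1-\delta}),\qquad t\geq1 .
\end{equation}
For $\alpha=1$ this is in \cite{Bu,FF}. The general case follows because the left hand side is the integral of $\alpha f$ along a horocycle arc of length comparable to $t$.

The next lemma uses the shearing method of Marcus \cite{Ma} and of Forni and Ulcigrai \cite{FU}.

\begin{lem}\label{lem:decay}
For smooth $f$ and $h$,
\[
I(t):=\int(\VV f)\circ\Phi_t\cdot h\,d\mu=O(t^{-1-\delta/3})\qquad\text{as }t\to\infty .
\]
\end{lem}

\begin{proof}
Put $\kappa=1-\partial\alpha/\alpha$ and $Lh=\partial(\alpha h)/\alpha=\partial h+(1-\kappa)h$. Then
\[
[\partial,\VV]=\kappa\VV,\qquad\int\kappa\,d\mu=1,\qquad\int\partial f\cdot h\,d\mu=-\int f\cdot Lh\,d\mu .
\]
In particular $Lh$ has mean zero. Integrating the commutation relation gives
\begin{equation}\label{eq:shear}
\partial(f\circ\Phi_t)=(\partial f)\circ\Phi_t+v_t\cdot(\VV f)\circ\Phi_t,\qquad v_t=\int_0^t\kappa\circ\Phi_s\,ds .
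\end{equation}
By \eqref{eq:equi}, $v_t=t+O(t^{1-\delta})$. Apply \eqref{eq:shear} to $\kappa$ and integrate by parts in $s$. Since $\partial\kappa-\kappa^2=L\kappa-\kappa$ has mean $-1$, we get
\[
\partial v_t=v_t\cdot\kappa\circ\Phi_t+\int_0^t(\partial\kappa-\kappa^2)\circ\Phi_s\,ds=t(\kappa\circ\Phi_t-1)+O(t^{1-\delta}).
\]
For large $t$ we may divide \eqref{eq:shear} by $v_t$, which gives
\[
I(t)=-\int f\circ\Phi_t\cdot\Big(\frac{Lh}{v_t}-\frac{h\,\partial v_t}{v_t^2}\Big)d\mu-\int(\partial f)\circ\Phi_t\cdot\frac h{v_t}\,d\mu .
\]
Write $\|f\|_*=\|f\|_\infty+\|\partial f\|_\infty$. The estimates for $v_t$ and $\partial v_t$ yield
\begin{equation}\label{eq:I}
tI(t)=-\int f\circ\Phi_t\cdot Lh\,d\mu-\int(Lf)\circ\Phi_t\cdot h\,d\mu+O\big(\|f\|_*\|h\|_*t^{-\delta}\big),
\end{equation}
with a constant independent of $f$ and $h$. In particular $I(t)=O(\|f\|_*\|h\|_*/t)$.

Now let $w$ be smooth of mean zero and let $\rho\geq1$. Then
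\begin{equation}\label{eq:cob}
w=\frac1\rho\int_0^\rho w\circ\Phi_s\,ds-\VV w_\rho,\qquad w_\rho=\int_0^\rho\Big(1-\frac s\rho\Big)w\circ\Phi_s\,ds .
\end{equation}
The first term is $O(\rho^{-\delta})$ by \eqref{eq:equi}, and $\|w_\rho\|_*=O(\rho^2)$ by \eqref{eq:shear}. Taking $\rho=t^{1/3}$ we obtain $\int w\circ\Phi_t\cdot h\,d\mu=O(t^{-\delta/3})$. So the correlation of any two smooth functions is the product of their means up to $O(t^{-\delta/3})$. Each integral in \eqref{eq:I} has a factor of mean zero, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tc}]
Fix $d$. By \cite{FFK} there is $\psi\in L^2(\mu;\CC^d)$ of mean zero whose density is invertible on a set of positive measure. By \eqref{eq:cob} and \eqref{eq:equi}, $\psi$ is an $L^2$ limit of vectors $(\VV f_1,\dots,\VV f_d)$ with smooth $f_k$. Their densities converge in $L^1$, hence almost everywhere along a subsequence. So one such vector has a density which is invertible on a set of positive measure.

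By Lemma \ref{lem:decay} all correlations between its components are integrable on $\RR$; for negative times we exchange the two components. Its density is therefore continuous. By Theorem \ref{thm:rank} the flow is not $\AT(n)$ for $n<d$.
\end{proof}

\subsection{Generalized Rudin--Shapiro systems}

These examples are variants of the systems studied in \cite{Qu}. They show that Lemma \ref{lem:sym} is sharp.

\begin{prop}\label{prop:RS}
If $n$ is not squarefree, there is an ergodic probability preserving transformation which is $\AT(n)$ and not $\AT(n-1)$.
\end{prop}

\begin{proof}
Write $n=qr$ with $r\geq2$ and $q=kr$, and put $e(x)=e^{2\pi ix}$. Let $Y$ be the group of $r$-adic integers, with digits $y_i\in\{0,\dots,r-1\}$, $i\geq0$. If $y$ and $y'$ differ in finitely many digits, set
\[
u(y,y')=\sum_{i\geq0}\big(ky_i'y_{i+1}'+y_i'-ky_iy_{i+1}-y_i\big).
\]
On $Y\times\ZZ/q\ZZ$ with Haar measure define, almost everywhere,
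\[
T(y,z)=\big(y+1,z+u(y,y+1)\big),\qquad S(y,z)=(y,z+1).
\]
They generate a free action of $\ZZ\times\ZZ/q\ZZ$.

To prove that $T$ is ergodic, it is enough to consider invariant functions of the form $f(y)e(lz/q)$. For such a function $|f|$ is constant, and $f(y)=f(y')e(lu(y,y')/q)$. On the set $E_i=\{y_{i-1}=y_i=y_{i+1}=0\}$, which has measure $r^{-3}$, let $y'$ be obtained by changing $y_i$ to $1$. Then $u(y,y')=1$. Approximation of $f$ by cylinder functions shows that $\int_{E_i}|f(y')-f(y)|\,dy\to0$. Thus either $f=0$ or $e(l/q)=1$, and in the second case $f$ is constant.

For each $N$, consider the $qr$ sets
\[
\{y_0=\dots=y_{N-1}=0,\ y_N=b,\ z=c\}.
\]
Their images under $T^t$, $0\leq t<r^N$, are all the cylinders determined by $y_0,\dots,y_N$ and $z$. Hence $T$ is $\AT(qr)$.

Finally, let $\varphi_j(y,z)=e(z/q+jy_0/r)$ for $0\leq j<r$. These functions are orthonormal. Fix $t>0$ and put $y'=y+t$. The event that $i$ is the last digit at which $y$ and $y'$ differ depends only on $y_0,\dots,y_i$. On this event, $\varphi_j\circ T^t\cdot\overline{\varphi_l}$ is a function of $y_0,\dots,y_i$ multiplied by $e\big((y_i'-y_i)y_{i+1}/r\big)$, whose average over $y_{i+1}$ is zero. So all correlations at nonzero times vanish, and $\varphi=(\varphi_j)$ has density $I$. Also $\varphi\circ S=e(1/q)\varphi$. If $T$ is $\AT(n')$, then Lemma \ref{lem:sym} gives $r\leq n'/q$, that is $n'\geq n$.
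\end{proof}

\subsection{An example for every $n$}\label{sec:inf}

The case $n=2$ of the next statement, for nonsingular transformations, is in \cite{GH}, where the example comes from an involution. We use a symmetry of order $n$.

\begin{prop}\label{prop:inf}
For every $n\geq2$ there is a conservative ergodic transformation, preserving a $\sigma$-finite measure, which is $\AT(n)$ and not $\AT(n-1)$.
\end{prop}

Let $N=4n$, $L=2^{N+1}$ and $\Sigma=\{1,2,4,\dots,2^{N-1}\}$. A sum of two elements of $\Sigma$ determines the summands up to order, and a nonzero difference determines both terms. Let $Y=\prod_{i\geq0}\Sigma$ and let $\tau$ be the adding machine for the natural order of $\Sigma$. For $y$ and $y'$ which differ in finitely many digits, put
\[
\Delta(y,y')=\sum_i(y_i'-y_i)L^i,\qquad u(y,y')=\sum_i\big(1_{\{y_i'=1\}}-1_{\{y_i=1\}}\big).
\]
Give $A=Y\times\ZZ/n\ZZ$ the uniform product probability. The map $(y,z)\mapsto(\tau y,z+u(y,\tau y))$ is ergodic by the argument in Proposition \ref{prop:RS}, where we now change one digit from $2$ to $1$. Let $(X,m,T)$ be the Kakutani tower over this map with height $\Delta(y,\tau y)\geq1$, normalized by $m(A)=1$. It is conservative and ergodic. The map $S(y,z)=(y,z+1)$ extends to the tower and commutes with $T$.

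Outside a countable invariant set, $T^d(y,z)=(y',z')$ holds exactly when $y$ and $y'$ differ in finitely many digits, $d=\Delta(y,y')$ and $z'=z+u(y,y')$. Write $x_i=y_i$ for $x=(y,z)\in A$. An integer has at most one expansion $d=\sum d_iL^i$ with $d_i\in\Sigma-\Sigma$. Therefore
\begin{equation}\label{eq:digits}
x\in A,\ T^dx\in A\quad\Longrightarrow\quad(T^dx)_i-x_i=d_i\ \text{ for all }i .
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:inf}]
Every cylinder in $A$ determined by $y_0,\dots,y_k$ and $z$ is a translate of one of the $n$ sets $\{y_0=\dots=y_k=1,\ z=c\}$. The translates of $A$ cover $X$. Hence $T$ is $\AT(n)$.

Suppose that $T$ is $\AT(n-1)$. Let $0<\epsilon\leq1/(4n)$, and apply \eqref{eq:AT} to the indicators of the sets $A_w=Y\times\{w\}$, $w\in\ZZ/n\ZZ$. For some $j$ the mass $p=\sum_w\lambda_{wj}(\ZZ)$ satisfies
\begin{equation}\label{eq:p}
1+\epsilon\geq p\geq\frac{1-\epsilon}{n-1}\geq\frac1n .
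\end{equation}
Choose $(t,w)$ at random with probability $\lambda_{wj}(\{t\})/p$, and independently choose $\xi\in X$ with density $g_j$. Let $h$ be the density of $T^t\xi$. By \eqref{eq:AT},
\begin{equation}\label{eq:h}
\mathbb P(T^t\xi\notin A_w)\leq n\epsilon,\qquad\int(ph-1_A)_+\,dm\leq\epsilon .
\end{equation}

We claim that for $0<k<n$,
\begin{equation}\label{eq:overlap}
\delta:=\int\min(h,h\circ S^{-k})\,dm\leq28n\epsilon .
\end{equation}
By maximal coupling, there are two copies $(t,w,\xi)$ and $(t',w',\xi')$ of our random triple for which the event $E=\{T^t\xi=S^kT^{t'}\xi'\}$ has probability $\delta$. Let $(t'',w'',\xi'')$ be a third copy, independent of this pair. By \eqref{eq:h}, outside an event of probability $7n\epsilon$ we have
\[
T^t\xi,\ T^t\xi''\in A_w,\qquad T^{t'}\xi',\ T^{t'}\xi''\in A_{w'},\qquad T^{t''}\xi,\ T^{t''}\xi',\ T^{t''}\xi''\in A .
\]
Assume that these relations and $E$ hold. Then $w=w'+k\neq w'$. So $T^t\xi''$ and $T^{t'}\xi''$ are distinct points of $A$, and $d=t-t'$ has a nonzero digit. Let $d_i=c'-c$ be the first one, where $c,c'\in\Sigma$. Note that $i,c,c'$ depend only on $t-t'$.

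By \eqref{eq:digits}, $(T^t\xi'')_i=c'$. Since $T^dT^{t''}\xi=S^kT^{t''}\xi'\in A$, we also have $(T^{t''}\xi)_i=c$. Now apply \eqref{eq:digits} with the time $t-t''$ to both $T^{t''}\xi$ and $T^{t''}\xi''$. It gives
\[
(T^t\xi)_i-c=c'-(T^{t''}\xi'')_i ,
\]
and therefore $(T^{t''}\xi'')_i\in\{c,c'\}$.

Thus $T^{t''}\xi''$ lies in a subset of $A$ of measure $2/N$ which is determined by the first two copies. By independence and \eqref{eq:h}, the conditional probability of this is at most $(2/N+\epsilon)/p\leq3/4$. Hence $\delta\leq7n\epsilon+3\delta/4$, which is \eqref{eq:overlap}.

Since $A$ is $S$-invariant, \eqref{eq:h} and \eqref{eq:overlap} give
\begin{align*}
np=\sum_{k=0}^{n-1}\int ph\circ S^k\,dm&\leq\int\max_k\,ph\circ S^k\,dm+p\sum_{k<l}\int\min(h\circ S^k,h\circ S^l)\,dm\\
&\leq1+n\epsilon+28n^3\epsilon .
\end{align*}
For small $\epsilon$ this contradicts \eqref{eq:p}.
\end{proof}

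\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:sep}]
By Varadarajan's theorem \cite{Va}, we may assume that $X$ is an invariant Borel subset of a compact metric space on which $G$ acts continuously. Let $x$ have trivial stabilizer. If no neighbourhood of $x$ were $F$-separated, there would be $x_k\to x$ and $s_k\in F$ with $T_{s_k}x_k\to x$. A limit point $s\in F$ of $(s_k)$ would then fix $x$, which is impossible. So the points with trivial stabilizer are covered by $F$-separated open sets. Take a countable subcover and make it disjoint.
\end{proof}

\end{document}
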